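# Exact post-processing criterion for bosonic and fermionic horizon channels and the threshold for quantum-resource monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the single-mode approximation, the fermionic exterior and interior horizon channels are known to be ordered by post-processing, in opposite directions, as the temperature rises. We determine exactly when such an order holds without that approximation. For bosonic or fermionic fields, arbitrary wave packets and arbitrary sets of retained modes, one channel is a post-processing of another if and only if an explicit one-parameter family of finite matrices is ordered. For particle wave packets of a charged field at two temperatures, the criterion reduces to a single inequality. A general Unruh mode of frequency $\omega$ degrades from temperature $T$ to $T'>T$ precisely when $|q_L/q_R|^2\le e^{-\omega/T-\omega/T'}$. For a neutral field, any superposition of right and left Unruh modes destroys the order between all temperatures. The criterion is also sharp for resources: whenever it fails, the Bures correlation of an explicit input moves in the wrong direction. For a Dirac mode, so do the negativity, the mutual information and the collective coherence. In the Garfinkle–Horowitz–Strominger (GHS) spacetime this gives a critical dilaton parameter in closed form.

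## 1 Introduction

An observer confined to one side of a horizon sees the vacuum as a thermal state [1,2], and the information carried by a field excitation is divided between the two sides. Beginning with studies of scalar and Dirac modes [3,4], many calculations have found that exterior correlations fall as the temperature rises, while interior correlations grow. Li and Liu [5] recently explained this pattern for a two-level fermionic mode of sharp frequency. They showed that the hotter exterior channel is a post-processing of the colder one and that the interior channels obey the reverse relation. Their theorem is a sufficient condition within the single-mode approximation. They leave open the multimode, spin-resolved and bosonic cases, an algebraic treatment of fermions, and mixed exterior–interior sectors.

The order cannot extend to all of these settings unchanged. A general excitation contains both right and left Unruh modes [6], and Montero and Martín-Martínez found such excitations whose entanglement grows with the acceleration [7]. Positive results are available when a single exterior mode is kept. The bosonic channel in the single-mode approximation is an amplifier [8]. Huang [9] showed that the Dirac channel factorizes into a loss and a thermal map once the exterior antiparticle mode is discarded. These results do not say when the full exterior channels are ordered, or whether a failure of the order must show up in a resource.

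The closest general result is due to Yamaguchi and Tajima [10]. They characterize the convertibility of Gaussian shift models on finitely many bosonic modes by a one-parameter family of quantum Fisher information matrices. Coherent inputs turn a bosonic Gaussian channel into such a model, so the finite-mode bosonic case of our Theorem 1 is in substance theirs. Fermions have no displacements, and less is known about them. Greplová and Giedke [11] classified the degradable Gaussian channels with equally many input and output modes. They left the general case open, in part because non-Gaussian degrading maps must be excluded. Negari and Salek [12] gave a semidefinite program for antidegradability.

In this paper we prove one necessary and sufficient criterion for both statistics, valid also for a continuum of output modes. Its main step is a vector-valued form of Ameur's interpolation theorem [13], for which we give a short proof. We then solve the criterion for horizon channels and obtain exact temperature thresholds, with the order of Ref. [5] as the case $q_L=0$. Finally, we prove converses showing that standard resource functionals detect failures of the order.

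Section 2 establishes the criterion and the thresholds. Section 3 treats state functionals, Sec. 4 applies the results to the GHS spacetime, and Sec. 5 discusses their scope. Two lemmas are proved in the Appendix.

## 2 Horizon channels and their exact post-processing order

We first describe a horizon without selecting a single mode. We then characterize the post-processing order, specialize it to changes of temperature, and extend it to several parties.

### 2.1 Mode transformation and relativistic parameterization

Let $\mathfrak h$ be the separable one-particle space of Minkowski or Kruskal modes, including any spin and charge labels. Inner products are antilinear in the first argument. Let $\Gamma(\mathfrak h)$ be the bosonic or fermionic Fock space, $\Omega$ its vacuum, and $\phi(h)=a(h)+a^\dagger(h)$.

A *sector* is a closed real subspace $H\subset\mathfrak h$. Its algebra $\mathcal M(H)$ is the von Neumann algebra generated by $\phi(h)$ for fermions, or by $e^{i\phi(h)}$ for bosons, with $h\in H$. No ordering of fermionic modes has to be chosen.

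A horizon is specified by the self-adjoint Killing frequency $K$ and an antiunitary involution $J$ with $JKJ=-K$. Right Unruh modes have $K>0$, left Unruh modes have $K<0$, and $J$ combines reflection across the horizon with charge conjugation. At inverse temperature $\beta$, put $\Delta=e^{-\beta K}$ and $S=J\Delta^{1/2}$. In the standard description [14,15], the exterior sector is
$$H^{\rm out}_\beta=\{h\in\operatorname{dom}\Delta^{1/2}:\ Sh=h\}. \tag{1}$$
The interior sector $H^{\rm in}_\beta$ is given by the same formula with $(K,J)$ replaced by $(-K,J)$ for bosons and by $(-K,-J)$ for fermions. The vacuum is a faithful thermal state on either algebra [14].

The complex linear combinations of exterior fields are
$$B(\xi)=a^\dagger(\xi)+a(S\xi),\qquad \xi\in\operatorname{dom}\Delta^{1/2}. \tag{2}$$
For a fermionic eigenmode $Ke=\omega e$ with $\omega>0$, the normalized operator is $\sqrt{1-q}\,a^\dagger(e)+\sqrt q\,a(Je)$, where $q=(1+e^{\beta\omega})^{-1}$. This is the Bogoliubov transformation underlying Ref. [5].

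The input occupies $n$ orthonormal wave packets, described by an isometry $F:\mathbb C^n\to\mathfrak h$. All other modes are in the vacuum. As in Refs. [5–7], the frequency profile of the packets is held fixed when $\beta$ varies.

### 2.2 Induced channels and a necessary and sufficient criterion

Let $\Gamma(F)$ be the isometry induced by $F$ between Fock spaces. The channel into a sector $H$ is, in the Heisenberg picture,
$$\mathcal E^\dagger(X)=\Gamma(F)^\dagger X\,\Gamma(F),\qquad X\in\mathcal M(H). \tag{3}$$
The sectors above give $\mathcal E^{\rm out}_\beta$ and $\mathcal E^{\rm in}_\beta$. A smaller $H$ describes an observer who detects only some of the modes.

We write $\mathcal E_1\succeq\mathcal E_2$ if $\mathcal E_2^\dagger=\mathcal E_1^\dagger\circ\Theta$ for some normal, unital, completely positive map $\Theta:\mathcal M(H_2)\to\mathcal M(H_1)$. For fermions the identity includes odd operators, as it must if the input may be entangled with a fermionic spectator.

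Let $\mathcal L$ be the space of linear fields $B=\phi(h)+i\phi(k)$ with $h,k\in H$. Then $B\Omega=h+ik$ and $B^\dagger\Omega=h-ik$, so
$$\|B\Omega\|^2+\|B^\dagger\Omega\|^2=2\|h\|^2+2\|k\|^2$$
is a Hilbert norm on $\mathcal L$. Hence, for every $t>0$, the vectors
$$\big(B\Omega,\ \sqrt t\;\overline{B^\dagger\Omega}\big),\qquad B\in\mathcal L, \tag{4}$$
form a closed complex subspace of $\mathfrak h\oplus\bar{\mathfrak h}$, where $\bar{\mathfrak h}$ is the conjugate space. Let $P_t$ be its orthogonal projection, and define the $2n\times2n$ matrix
$$G(t)=\mathbb F^\dagger P_t\,\mathbb F,\qquad \mathbb F(u,v)=\big(Fu,\ \overline{F\bar v}\big). \tag{5}$$

For $w=(u,v)\in\mathbb C^{2n}$, this matrix has the variational form
$$\langle w,G(t)w\rangle=\sup_{X\in\mathcal M(H)}\frac{\big|\langle Fu,X\Omega\rangle+\sqrt t\,\langle X^\dagger\Omega,F\bar v\rangle\big|^2}{\|X\Omega\|^2+t\|X^\dagger\Omega\|^2}, \tag{6}$$
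with $0/0=0$. With $X$ ranging over $\mathcal L$, Eq. (6) is the definition of $P_t$. Two observations show that the algebra gives the same supremum.

First, if $X\in\mathcal M(H)$ is self-adjoint, the one-particle component of $X\Omega$ lies in $H$. For bosons this follows because the one-particle component of $e^{i\phi(h)}\Omega$ is $ie^{-\|h\|^2/2}h$. For fermions it follows by expanding a polynomial in normally ordered products, since only degree one contributes. Kaplansky's density theorem extends it to the whole algebra. Splitting a general $X$ into real and imaginary parts, we obtain a linear field with the same numerator and no larger denominator.

Second, every $h\in H$ is the limit of $s^{-1}\sin(s\phi(h))\Omega$ as $s\to0$. Every linear field can therefore be approximated in Eq. (6) by elements of the algebra.

**Theorem 1 (Exact criterion).** *Let $\mathcal E_1,\mathcal E_2$ be channels of the form (3), with the same statistics and the same $n$, defined by $(\mathfrak h_j,H_j,F_j)$. The following are equivalent.*

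1. *$\mathcal E_1\succeq\mathcal E_2$.*
2. *$G_1(t)\ge G_2(t)$ for all $t>0$.*
3. *There is a complex-linear contraction $C:\mathfrak h_2\to\mathfrak h_1$ with $CH_2\subset H_1$ and $F_1^\dagger Ch=F_2^\dagger h$ for all $h\in H_2$.*

*When they hold, the intermediate map can be chosen Gaussian and parity preserving.*

*Proof.* (1⇒2). We use the standard argument for monotone metrics [16]. The numerator in Eq. (6) consists of matrix elements of $\mathcal E^\dagger(X)$. It is therefore the same for $X$ in channel 2 as for $\Theta(X)$ in channel 1. The Schwarz inequality gives
$$\|\Theta(X)\Omega\|^2\le\langle\Omega,\Theta(X^\dagger X)\Omega\rangle=\|X\Omega\|^2,$$
and likewise for $X^\dagger$. Hence $G_2(t)\le G_1(t)$.

(2⇒3). On $\mathcal L_j$ define
$$\alpha_j[B]=\|B\Omega\|^2,\qquad \gamma_j[B]=\|B^\dagger\Omega\|^2,\qquad L_jB=\big(F_j^\dagger B\Omega,\ \overline{F_j^\dagger B^\dagger\Omega}\big).$$
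Fix $t$, and let $A_j$ be the restriction of $\mathbb F_j^\dagger$ to the subspace (4), so that $G_j(t)=A_jA_j^\dagger$. By Douglas's lemma [17], $A_2A_2^\dagger\le A_1A_1^\dagger$ implies $A_2=A_1R$ for a contraction $R$. Thus for each $B\in\mathcal L_2$ there is $B'\in\mathcal L_1$ with
$$L_1B'=L_2B,\qquad(\alpha_1+t\gamma_1)[B']\le(\alpha_2+t\gamma_2)[B].$$

Here $B'$ depends on $t$. Lemma A in the Appendix removes this dependence. It gives one linear map $C_0:\mathcal L_2\to\mathcal L_1$ that satisfies $L_1C_0=L_2$ and contracts both forms.

The map $B\mapsto C_0(B^\dagger)^\dagger$ has the same properties, and by convexity so does the average of the two maps. The average commutes with the adjoint, so it sends $\phi(h)$ to $\phi(Ch)$ for a real-linear map $C:H_2\to H_1$. Contraction of the first form reads $\|Ch+iCk\|\le\|h+ik\|$. Therefore $C$ extends to a complex-linear contraction on the closure of $H_2+iH_2$, and we set it to zero on the orthogonal complement. The relation $L_1C_0=L_2$ gives $F_1^\dagger Ch=F_2^\dagger h$.

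(3⇒1). We second-quantize $C$ in the usual way [18]. The map $Uh=\big(Ch,(1-C^\dagger C)^{1/2}h\big)$ is an isometry from $\mathfrak h_2$ into $\mathfrak h_1\oplus\mathfrak h_2$. Factorizing Fock space over the range of $U$ and its complement gives a normal unital homomorphism $\pi$ with $\pi(a(h))=a(Uh)$. Let $\iota$ be the inclusion of $\mathfrak h_1$ and put
$$\Theta_C(X)=\Gamma(\iota)^\dagger\pi(X)\Gamma(\iota).$$
This map is normal, unital, completely positive, Gaussian and parity preserving.

It replaces each $h$ by $Ch$ in normally ordered products of fermionic fields and in normally ordered bosonic exponentials. For $h\in H_2$ these operators span a $\sigma$-weakly dense subalgebra of $\mathcal M(H_2)$. Since $CH_2\subset H_1$, the map $\Theta_C$ sends $\mathcal M(H_2)$ into $\mathcal M(H_1)$. In the same expressions $\mathcal E_j^\dagger$ replaces $h$ by $F_j^\dagger h$. Hence $\mathcal E_1^\dagger\circ\Theta_C=\mathcal E_2^\dagger$. ∎

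Condition 2 does not involve the statistics, so bosons and fermions with the same one-particle data are ordered identically.

The theorem also gives a criterion in the case left open in Ref. [11]. Every fermionic Gaussian channel has a Gaussian dilation with a pure environment [11]. It is therefore of the form (3) with finite-dimensional $\mathfrak h$, and its fermionic environment is the real-orthogonal complement $H^\perp$.

**Corollary 2 (Degradability).** *A fermionic Gaussian channel with any finite numbers of input and output modes is degradable if and only if $G(t)+G(1/t)\ge\mathbb 1$ for all $t>0$. It is antidegradable if and only if the reverse inequality holds for all $t>0$. Gaussian degrading maps suffice in both cases.*

*Proof.* The subspace (4) is spanned by the vectors $(h,\sqrt t\,\bar h)$. For $h\in H$ and $h'\in H^\perp$, the vectors $(h,\bar h/\sqrt t)$ and $(h',\sqrt t\,\bar h')$ have inner product $2\operatorname{Re}\langle h,h'\rangle=0$. The two subspaces they span have complementary dimensions. The environment therefore has matrix $\mathbb 1-G(1/t)$, and Theorem 1 applies. ∎

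### 2.3 Opposite temperature orders and their thresholds

For the exterior sector, identify $\bar{\mathfrak h}$ with $\mathfrak h$ through $\bar\eta\mapsto J\eta$. By Eq. (2), the subspace (4) becomes the graph of $\sqrt{t\Delta}$. With $\tilde Fv=JF\bar v$, the projection onto this graph gives
$$G^{\rm out}(t)=\begin{pmatrix}F^\dagger\dfrac{1}{1+t\Delta}F& F^\dagger\dfrac{\sqrt{t\Delta}}{1+t\Delta}\tilde F\\[3mm] \tilde F^\dagger\dfrac{\sqrt{t\Delta}}{1+t\Delta}F&\tilde F^\dagger\dfrac{t\Delta}{1+t\Delta}\tilde F\end{pmatrix}. \tag{7}$$
Substituting $(\Delta^{-1},\pm J)$ for $(\Delta,J)$ yields $G^{\rm in}(t)=\mathbb 1-\Sigma\,G^{\rm out}(1/t)\,\Sigma$. Here $\Sigma=\mathbb 1_n\oplus(-\mathbb 1_n)$ for bosons and $\Sigma=\mathbb 1$ for fermions. Consequently, as expected for complementary channels,
$$\mathcal E_1^{\rm out}\succeq\mathcal E_2^{\rm out}\iff\mathcal E_2^{\rm in}\succeq\mathcal E_1^{\rm in}. \tag{8}$$

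Call $F$ *phase covariant* if its range lies in a subspace $\mathfrak h_0$ that reduces $K$ and is orthogonal to $J\mathfrak h_0$. This covers all particle wave packets of a charged field, and all packets of any field that contain only right Unruh modes.

For such $F$ the off-diagonal blocks of Eq. (7) vanish. The diagonal blocks are $g_\beta(t)$ and the complex conjugate of $g_\beta(1/t)$, where
$$g_\beta(t)=\int\frac{d\nu(\omega)}{1+te^{-\beta\omega}}. \tag{9}$$
Here $\nu$ is the spectral measure of $K$ compressed by $F$, a positive $n\times n$ matrix measure of total mass $\mathbb 1$. The order is thus the pointwise order of the functions $g$. Define also
$$Z(\beta)=\int e^{-\beta\omega}\,d\nu(\omega). \tag{10}$$

**Theorem 3 (Temperature threshold).** *Let $F$ be phase covariant, with either statistics, and let $\beta>\beta'>0$.*

*(a) If $Z(\beta)$ is finite, then*
$$\mathcal E^{\rm out}_\beta\succeq\mathcal E^{\rm out}_{\beta'}\iff\mathcal E^{\rm in}_{\beta'}\succeq\mathcal E^{\rm in}_\beta\iff Z(\beta)\le Z(\beta'). \tag{11}$$

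*(b) If $Z(-\beta)$ is finite, the reversed relations hold if and only if $Z(-\beta)\le Z(-\beta')$.*

*(c) The channel relations in Eq. (11) hold for all $\beta>\beta'>0$ if and only if $\nu$ vanishes on $(-\infty,0)$. No finiteness assumption is needed.*

*Proof.* (a) $Z(\beta')$ is finite because $e^{-\beta'\omega}\le1+e^{-\beta\omega}$. Equation (9) gives
$$g_\beta(t)-g_{\beta'}(t)=t\int w_t(\omega)\big(e^{-\beta'\omega}-e^{-\beta\omega}\big)\,d\nu(\omega),$$
where $w_t(\omega)=\big[(1+te^{-\beta\omega})(1+te^{-\beta'\omega})\big]^{-1}$. The weight $w_t$ increases with $\omega$, and the difference of exponentials has the sign of $\omega$. Replacing $w_t(\omega)$ by $w_t(0)$ therefore lowers the integrand at every point, so
$$g_\beta(t)-g_{\beta'}(t)\ge\frac{t}{(1+t)^2}\,\big[Z(\beta')-Z(\beta)\big].$$
This proves sufficiency. By dominated convergence, $[g_\beta(t)-g_{\beta'}(t)]/t$ tends to $Z(\beta')-Z(\beta)$ as $t\to0$, which proves necessity. The interior statement is Eq. (8).

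(b) Apply (a) to the interior sector, which replaces $K$ by $-K$.

(c) For $\omega\ge0$ the integrand in Eq. (9) is non-decreasing in $\beta$, which proves sufficiency. Conversely, suppose that a unit vector $u$ has weight $\delta>0$ on $(-\infty,0)$. Given $\beta'$, choose $t$ so small that $\langle u,g_{\beta'}(t)u\rangle>1-\delta$. Since $\lim_{\beta\to\infty}\langle u,g_\beta(t)u\rangle\le1-\delta$, the order fails for all large $\beta$. ∎

Part (c) extends the order of Ref. [5] to bosons, to spin-resolved modes and to all multimode packets of right Unruh modes. Its hypothesis is restrictive, however. For a massless chiral field, the frequency amplitude of a packet $f(k)$ is the Fourier transform of $e^{y/2}f(e^y)$. If the mean energy $\int_0^\infty k|f(k)|^2dk$ is finite, this transform is the boundary value of a Hardy function on a strip, and it cannot vanish on a half-line. Every such packet therefore loses the order at low temperature.

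**General Unruh modes.** Take a particle mode $f=q_Re_R+q_Le_L$ of a charged field, with $Ke_R=\omega e_R$, $Ke_L=-\omega e_L$ and $\omega>0$. Write $\ell=|q_L|^2$, $x=e^{-\beta\omega}$ and $x'=e^{-\beta'\omega}$. Then $Z(\beta)=(1-\ell)x+\ell/x$, and
$$Z(\beta')-Z(\beta)=(x'-x)\Big(1-\ell-\frac{\ell}{xx'}\Big).$$
Theorem 3 gives the complete classification for $\beta>\beta'$:

| Condition | Exterior | Interior |
|---|---|---|
| $\frac{\ell}{1-\ell}\le e^{-(\beta+\beta')\omega}$ | $\mathcal E_\beta\succeq\mathcal E_{\beta'}$ | $\mathcal E_{\beta'}\succeq\mathcal E_\beta$ |
| $\frac{\ell}{1-\ell}\ge e^{(\beta+\beta')\omega}$ | $\mathcal E_{\beta'}\succeq\mathcal E_\beta$ | $\mathcal E_\beta\succeq\mathcal E_{\beta'}$ |
| otherwise | incomparable | incomparable |

Setting $\ell=0$ recovers the single-mode relations of Ref. [5]. For $\ell>0$ the threshold concerns the full exterior, including the antiparticle mode that is discarded in Ref. [9].

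**Gaussian packets.** If $\nu$ is a normal distribution with mean $\omega_0>0$ and variance $\sigma^2$, then $Z(\beta)=\exp(-\beta\omega_0+\beta^2\sigma^2/2)$. Equation (11) holds exactly when
$$(\beta+\beta')\,\sigma^2\le2\omega_0 .$$
The exterior channel thus degrades monotonically above the temperature $T_*=\sigma^2/\omega_0$, and on no interval below it.

**Neutral fields.** For a real scalar or Majorana field, the left mode is $e_L=Je_R$. A superposition of the two modes is then not phase covariant, and the outcome is different.

**Proposition 4.** *Let $f=q_Re_R+q_LJe_R$ with $q_Rq_L\ne0$ and $\omega>0$. For any two different temperatures, the exterior channels are incomparable, and so are the interior channels.*

*Proof.* As $t\to0$, the diagonal entries of Eq. (7) are $1+O(t)$ and $O(t)$. The upper off-diagonal entry is $2\bar q_R\bar q_L\sqrt t\cosh(\beta\omega/2)+O(t^{3/2})$. Hence
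$$\det\big[G^{\rm out}_\beta(t)-G^{\rm out}_{\beta'}(t)\big]=-4t\,|q_Rq_L|^2\Big(\cosh\frac{\beta\omega}2-\cosh\frac{\beta'\omega}2\Big)^2+O(t^2).$$
The difference is indefinite for small $t$. Theorem 1 and Eq. (8) give the claim. ∎

### 2.4 Multipartite extension and mixed sectors

Let party $i$ have its own space $\mathfrak h_i$, encoding $F_i$ and temperature, and let it retain either the exterior or the interior. The joint channel $\Phi$ is defined by the direct sums of these data. Its matrix $G$ is the direct sum of the local matrices. By Theorem 1,
$$\Phi_{\boldsymbol\beta}\succeq\Phi_{\boldsymbol\beta'}\iff\mathcal E^{(i)}_{\beta_i}\succeq\mathcal E^{(i)}_{\beta_i'}\quad\text{for every }i. \tag{12}$$
In that case $C=\bigoplus_iC_i$ gives an intermediate map that is a product of local channels. For fermions the product is the graded one.

For sharp right Unruh modes, Eq. (12) says that $q_i\le q_i'$ for all exterior parties and $q_j\ge q_j'$ for all interior parties. If an exterior and an interior party both become hotter, the two mixed channels are incomparable, even under joint operations on all outputs.

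## 3 From channel ordering to state functionals and back

The forward implication is the data-processing argument of Ref. [5]. Suppose that Eq. (12) holds, and let $\mathcal R$ be non-increasing under local channels, taken to be parity preserving for fermions. Then
$$\mathcal R[\Phi_{\boldsymbol\beta'}(\rho)]\le\mathcal R[\Phi_{\boldsymbol\beta}(\rho)] \tag{13}$$
for every input, with arbitrary spectators. This covers entanglement monotones, optimized Bell values and contractive divergences from the product of marginals.

We now prove converses. General comparison theorems characterize post-processing by optimizing over all decision problems [19]. For horizon channels, one fixed functional and one reference qubit are enough.

### 3.1 Bures correlation

The Bures distance $d_B$ between two normal states is the infimum of $\|\Psi-\Psi'\|$ over vectors that represent them in a common representation. It is a metric and is non-increasing under channels [20].

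Let $\rho$ be a state of a reference qubit $R$ and the input, and let $\tau$ be the output state on $M_2\otimes\mathcal M(H)$. Define
$$\mathcal T_{\mathcal E}(\rho)=d_B\big(\tau,\ \tau_R\otimes\tau_H\big).$$
For fermions, $R$ may equally be regarded as a fermionic mode placed first in a Jordan–Wigner ordering.

**Theorem 5 (Resource converse).** *Suppose that the vacuum is faithful on $\mathcal M(H_1)$ and $\mathcal M(H_2)$, as it is for all exterior and interior sectors and their subsectors. Then $\mathcal E_1\succeq\mathcal E_2$ if and only if $\mathcal T_{\mathcal E_1}(\rho)\ge\mathcal T_{\mathcal E_2}(\rho)$ for all $\rho$. It suffices to test states of rank two that commute with the total parity and have at most one input particle.*

*Proof.* Necessity is data processing. For sufficiency, fix $t>0$ and $w=(u,v)$. Let $\rho_\epsilon$ be proportional to the sum of the rank-one operators of the two vectors
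$$|0\rangle|\Omega\rangle+\epsilon|1\rangle|u\rangle,\qquad\sqrt t\,|1\rangle|\Omega\rangle+\epsilon|0\rangle|\bar v\rangle .$$
Add a purifying qubit $R'$, written first. The encoded state is then $\Psi+\epsilon\dot\Psi+O(\epsilon^2)$, where
$$\Psi=\frac{|00\rangle+\sqrt t\,|11\rangle}{\sqrt{1+t}}\otimes\Omega,\qquad\dot\Psi=\frac{|01\rangle\otimes Fu+|10\rangle\otimes F\bar v}{\sqrt{1+t}}.$$
The vector $\Psi$ is separating for $M_2\otimes\mathcal M(H)$, so Lemma B of the Appendix applies.

Let $Y=\sum_{ij}|i\rangle\langle j|\otimes Y_{ij}$ be self-adjoint, and put $X=Y_{10}$. Then
$$\operatorname{Re}\langle\dot\Psi,Y\Psi\rangle=\frac{\operatorname{Re}\big[\langle Fu,X\Omega\rangle+\sqrt t\,\langle X^\dagger\Omega,F\bar v\rangle\big]}{1+t},\qquad\|Y\Psi\|^2\ge\frac{\|X\Omega\|^2+t\|X^\dagger\Omega\|^2}{1+t},$$
with equality when $Y_{00}=Y_{11}=0$. Lemma B and Eq. (6) give $d_B(\tau_\epsilon,\tau_0)^2=\epsilon^2\langle w,G(t)w\rangle/(1+t)+o(\epsilon^2)$.

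The quantity $\langle\dot\Psi,Y\Psi\rangle$ vanishes when $Y$ acts on $R$ alone or on the field alone. By Lemma B, each marginal moves by $o(\epsilon)$ in Bures distance, and hence so does their product. Since $\tau_0$ is a product state, the triangle inequality yields
$$\mathcal T_{\mathcal E}(\rho_\epsilon)^2=\frac{\epsilon^2}{1+t}\,\langle w,G(t)w\rangle+o(\epsilon^2). \tag{14}$$
Ordering of $\mathcal T$ therefore implies $G_1(t)\ge G_2(t)$ for all $t$, and Theorem 1 applies. ∎

In particular, whenever two such channels are incomparable, each gives a strictly larger correlation than the other for some input of this form.

### 3.2 Negativity, mutual information and collective coherence

For fermions, the threshold is also detected by three widely used measures. The negativity $\mathcal N$ is the sum of the moduli of the negative eigenvalues of the partial transpose [21]. The mutual information is denoted by $I$. The collective coherence $C_{\rm coll}$ is the square root of the quantum Jensen–Shannon divergence between a state and the product of its marginals [22]. We take the two parties to be $R$ and the exterior, and use natural logarithms.

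Consider the inputs
$$|\psi_\epsilon\rangle=\sqrt{1-\epsilon}\,|01\rangle+\sqrt\epsilon\,|10\rangle,\qquad\varrho_\epsilon=\tfrac12|01\rangle\langle01|+\tfrac{1-\epsilon}2|11\rangle\langle11|+\tfrac\epsilon2|10\rangle\langle10| ,$$
where the second label is the occupation of the input packet.

**Theorem 6.** *Let $f$ be a single phase-covariant fermionic packet containing finitely many frequencies, and put $\kappa=1/(1+Z(\beta))$. As $\epsilon\to0$, the exterior outputs satisfy*
$$\mathcal N(\psi_\epsilon)=\sqrt{\kappa\epsilon}+O(\epsilon),\qquad I(\varrho_\epsilon)=\frac{\ln2}{2}\,\kappa\epsilon+o(\epsilon),\qquad C_{\rm coll}^2(\varrho_\epsilon)=\frac38\ln\!\Big(\frac43\Big)\kappa\epsilon+o(\epsilon). \tag{15}$$
*Hence each of the three measures is non-increasing from $\beta$ to $\beta'<\beta$ for all inputs if and only if $Z(\beta)\le Z(\beta')$.*

*Proof.* Omitting modes that are decoupled from the input, we take $\mathfrak h=\mathfrak h_0\oplus J\mathfrak h_0$ with $\mathfrak h_0$ finite dimensional. The operators $B(\xi)$ with $\xi\in\mathfrak h_0$ are then the creation operators of finitely many exterior modes. Let $\sigma_0$ and $\sigma_1$ be the outputs for the empty and the occupied input.

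The state $\sigma_1$ is Gaussian, and $\langle B(\xi)B(\xi')\rangle=0$ in it. In a suitable mode basis it is therefore a product of one-mode states diagonal in the occupation number. We have
$$B(\xi)f=\xi\wedge f,\qquad B(\xi)^\dagger f=\langle\xi,f\rangle\Omega+S\xi\wedge f .$$
For $\xi\neq0$, the first vector vanishes only when $\xi\propto f$, and the second never vanishes. Thus exactly one of the modes is pure, and it is occupied. Since $\{B(f),B(f)^\dagger\}=1+Z(\beta)$, its creation operator is $b^\dagger=\sqrt\kappa\,B(f)$. The projection onto the kernel of $\sigma_1$ is $\Pi=bb^\dagger$, and $\operatorname{Tr}\Pi\sigma_0=\|b^\dagger\Omega\|^2=\kappa$.

The eigenvalues of $(1-\epsilon)\sigma_1+\epsilon\sigma_0$ are analytic in $\epsilon$. The slopes of those that vanish at $\epsilon=0$ sum to $\operatorname{Tr}\Pi\sigma_0$. The entropy of this state is therefore
$$s(\epsilon)=s(0)-\kappa\epsilon\ln\epsilon+c\epsilon+o(\epsilon)$$
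for a constant $c$. The output of $\varrho_\epsilon$ is block diagonal in $R$, so
$$I=s(\tfrac\epsilon2)-\tfrac12[s(0)+s(\epsilon)],\qquad C_{\rm coll}^2=\tfrac12\big[s(\tfrac\epsilon4)+s(\tfrac{3\epsilon}4)\big]-\tfrac14[s(0)+s(\epsilon)]-\tfrac12s(\tfrac\epsilon2).$$
Substituting the expansion gives the last two formulas in Eq. (15).

For $\psi_\epsilon$, define $\chi$ by $\operatorname{Tr}\chi X=\langle\Omega,Xf\rangle$. The partial transpose of the output on $R$ is
$$|0\rangle\langle0|\otimes\sigma_1+\sqrt\epsilon\,\big(|1\rangle\langle0|\otimes\chi+\text{h.c.}\big)+O(\epsilon).$$
On the kernel of the leading term, the perturbation compresses to $|1\rangle\langle0|\otimes\chi\Pi+\text{h.c.}$ Its nonzero eigenvalues are plus and minus the singular values of $\chi\Pi$. Degenerate perturbation theory gives $\mathcal N=\sqrt\epsilon\,\|\chi\Pi\|_1+O(\epsilon)$. Moreover,
$$\|\chi\Pi\|_1=\max_{\|X\|\le1}|\langle\Omega,\Pi Xf\rangle|\le\|\Pi\Omega\|=\sqrt\kappa ,$$
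with equality at $X=b$. This proves Eq. (15).

If $Z(\beta)\le Z(\beta')$, Theorem 3 and Eq. (13) give monotonicity. Otherwise $\kappa$ is strictly larger at $\beta'$, and all three measures increase for small $\epsilon$. ∎

For Dirac Unruh modes, this locates the entanglement amplification studied in Ref. [7]. Some input gains exterior negativity between two temperatures if and only if $|q_L/q_R|^2>e^{-(\beta+\beta')\omega}$.

## 4 Critical dilaton parameter in the GHS spacetime

For the GHS black hole [23] with mass $M$ and dilaton parameter $D<M$, the inverse temperature is $\beta=8\pi(M-D)$. Consider a Dirac Unruh mode with $0<\ell<1/2$, and define
$$D_*=M-\frac1{16\pi\omega}\ln\frac{1-\ell}{\ell}. \tag{16}$$
For $D<D'<M$, the table in Sec. 2.3 becomes
$$\mathcal E^{\rm out}_D\succeq\mathcal E^{\rm out}_{D'}\iff\frac{D+D'}2\ge D_* . \tag{17}$$

On $[D_*,M)$, every functional covered by Eq. (13) is non-increasing in the exterior and non-decreasing in the interior. When Eq. (17) fails, the two channels are incomparable. The exterior collective coherence of $\varrho_\epsilon$ is then strictly larger at $D'$ for small $\epsilon$. Its leading coefficient in Eq. (15) is proportional to
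$$\kappa(D)=\Big[1+(1-\ell)e^{-8\pi(M-D)\omega}+\ell\,e^{8\pi(M-D)\omega}\Big]^{-1},$$
which rises to the maximum $\big[1+2\sqrt{\ell(1-\ell)}\big]^{-1}$ at $D_*$ and falls afterwards.

For the values $M=\omega=1$ used in Ref. [5], a left-mode weight of one percent gives $D_*\approx0.909$. The order holds on all of $0\le D<M$ only if $\ell/(1-\ell)\le e^{-16\pi}\approx1.5\times10^{-22}$.

The absolute size of a violation is nevertheless small when $\ell$ is small. Choosing $q_R>0$, we have $\|f-e_R\|\le\sqrt{2\ell}$. Every output therefore lies within $O(\sqrt\ell)$ in trace norm of its single-mode counterpart.

## 5 Discussion and conclusion

We have characterized the post-processing order of horizon channels for both statistics, arbitrary wave packets, and exterior, interior and mixed sectors. The exterior and interior orders are always opposite. For phase-covariant packets, their existence between two temperatures is decided by the Boltzmann average $Z(\beta)$ whenever it is finite, and they persist at all temperatures exactly when no negative Killing frequency is present. For a neutral Unruh mode, any mixing of the right and left components removes them. The Bures correlation detects every failure of the order.

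The analysis assumes free fields, with the unused modes in the vacuum and the packet profile fixed as the temperature changes. We have not shown that the intermediate maps are incoherent for general packets, so the occupation-basis coherence results of Ref. [5] are not extended here. Theorem 6 is limited to fermionic packets with finitely many frequencies. Whether the mutual information alone decides the order for bosons remains open, as does the exact error of the best approximate post-processing in the incomparable region.

## Appendix

The first lemma is a vector-valued form of Ameur's theorem on Hilbert couples [13], whose dual statement is the case $m=1$.

**Lemma A.** *For $j=1,2$, let $\alpha_j,\gamma_j$ be positive semidefinite Hermitian forms on a complex vector space $\mathcal L_j$, such that $\alpha_j+\gamma_j$ makes $\mathcal L_j$ a separable Hilbert space. Let $L_j:\mathcal L_j\to\mathbb C^m$ be bounded and linear. Suppose that for every $t>0$ and $\xi\in\mathcal L_2$ there is $\eta\in\mathcal L_1$ with*
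$$L_1\eta=L_2\xi,\qquad(\alpha_1+t\gamma_1)[\eta]\le(\alpha_2+t\gamma_2)[\xi].$$
*Then there is a linear map $C:\mathcal L_2\to\mathcal L_1$ with $L_1C=L_2$, $\alpha_1[C\xi]\le\alpha_2[\xi]$ and $\gamma_1[C\xi]\le\gamma_2[\xi]$ for all $\xi$.*

*Proof.* First let $\mathcal L_2=\mathbb C^d$, and identify Hermitian forms on it with matrices. Let $\mathcal K$ be the set of pairs $(\alpha,\gamma)$ such that $\alpha\ge\alpha_1[C\,\cdot\,]$ and $\gamma\ge\gamma_1[C\,\cdot\,]$ for some linear $C$ with $L_1C=L_2$. We must show that $(\alpha_2,\gamma_2)\in\mathcal K$.

The set $\mathcal K$ is nonempty, by the hypothesis applied to a basis. It is convex because $\alpha_1$ and $\gamma_1$ are convex. It is also closed. Along a convergent sequence of pairs the maps $C$ are bounded, so a subsequence converges weakly, and $\alpha_1,\gamma_1$ are weakly lower semicontinuous.

Suppose that $(\alpha_2,\gamma_2)\notin\mathcal K$. Then there are Hermitian matrices $P,Q$ and $\delta>0$ with
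$$\operatorname{Tr}(P\alpha+Q\gamma)\ge\operatorname{Tr}(P\alpha_2+Q\gamma_2)+\delta\qquad\text{for all }(\alpha,\gamma)\in\mathcal K. \tag{A1}$$
Since $\mathcal K$ is stable under adding positive forms, $P,Q\ge0$. All forms in $\mathcal K$ are positive, so we may add a small multiple of the identity to $P$ and $Q$ at the cost of halving $\delta$. We therefore assume $P,Q>0$.

Let $e_k$ be an orthonormal eigenbasis of $P^{-1/2}QP^{-1/2}$, with eigenvalues $t_k>0$. The vectors $\xi_k=P^{1/2}e_k$ form a basis, with $P=\sum_k\xi_k\xi_k^\dagger$ and $Q=\sum_kt_k\xi_k\xi_k^\dagger$. Hence
$$\operatorname{Tr}(P\alpha+Q\gamma)=\sum_k(\alpha+t_k\gamma)[\xi_k].$$
Apply the hypothesis to each pair $(t_k,\xi_k)$ to obtain $\eta_k$, and define $C\xi_k=\eta_k$. Then $L_1C=L_2$, and the pair $(\alpha_1[C\,\cdot\,],\gamma_1[C\,\cdot\,])\in\mathcal K$ violates Eq. (A1). This proves the finite-dimensional case.

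In general, choose increasing finite-dimensional subspaces of $\mathcal L_2$ with dense union. Solve the problem on each, and extend the solution by zero on the orthogonal complement. These maps are contractions, so a subsequence converges in the weak operator topology. The limit has the three required properties on the union, by weak lower semicontinuity, and everywhere by continuity. ∎

The second lemma is the familiar relation between the Bures distance and the quantum Fisher information [24]. We include a proof for general von Neumann algebras.

**Lemma B.** *Let $\Psi$ be a separating unit vector for a von Neumann algebra $\mathcal A$. Let $\Psi_\epsilon=\Psi+\epsilon\dot\Psi+o(\epsilon)$ be unit vectors, and let $\tau_\epsilon$ be their states on $\mathcal A$. Then*
$$\lim_{\epsilon\downarrow0}\frac{d_B(\tau_\epsilon,\tau_0)}{\epsilon}=\mu,\qquad\mu=\sup_{0\ne Y=Y^\dagger\in\mathcal A}\frac{|\operatorname{Re}\langle\dot\Psi,Y\Psi\rangle|}{\|Y\Psi\|}.$$

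*Proof.* Let $\zeta,\zeta'$ be any vectors representing $\tau_0,\tau_\epsilon$, and let $Y\in\mathcal A$ be self-adjoint. Then $\tau_\epsilon(Y)-\tau_0(Y)=\operatorname{Re}\langle\zeta'-\zeta,Y(\zeta+\zeta')\rangle$, so
$$|\tau_\epsilon(Y)-\tau_0(Y)|\le d_B(\tau_\epsilon,\tau_0)\Big(\sqrt{\tau_0(Y^2)}+\sqrt{\tau_\epsilon(Y^2)}\Big).$$
Dividing by $\epsilon$ shows that the lower limit is at least $\mu$.

For self-adjoint $Y'$ in the commutant $\mathcal A'$, the vector $e^{-i\epsilon Y'}\Psi_\epsilon$ also represents $\tau_\epsilon$. The upper limit is therefore at most $\|\dot\Psi-iY'\Psi\|$. Since $\Psi$ is cyclic for $\mathcal A'$, the theorem of Rieffel and van Daele [25] states that the real-orthogonal subspaces $\mathcal A_{\rm sa}\Psi$ and $i\mathcal A'_{\rm sa}\Psi$ have dense sum. The infimum over $Y'$ is thus the norm of the projection of $\dot\Psi$ onto the closure of $\mathcal A_{\rm sa}\Psi$, which equals $\mu$. ∎
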